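\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Ny}{\mathcal{N}}
\newcommand{\Pri}{\mathbf{\Delta}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\TC}{\mathrm{TC}}
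\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Semiregularity in positive and mixed characteristic]{Semiregularity and obstructions in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a local complete intersection in a smooth proper variety of characteristic $p$ with torsion-free crystalline cohomology and degenerate Hodge--de Rham spectral sequence. We show that Bloch's semiregularity map annihilates the obstructions to embedded deformations of $Z$ over all Artin rings of embedding dimension at most $2p$, and that it annihilates every obstruction if its kernel has dimension at most $2p$. The expected lower bound for the dimension of the Hilbert scheme holds for every $p$. Similar results hold over an arbitrary base, with no restriction on ramification. For odd $p$ we construct a smooth surface in an abelian fourfold with an obstruction, in embedding dimension at most $4p+6$, which is not annihilated.
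\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth variety over an algebraically closed field $k$, and let $Z\subset X$ be a closed local complete intersection of codimension $r$, with normal bundle $N$. If $f_1,\dots,f_r$ are local equations of $Z$, the symbols $df_1\wedge\dots\wedge df_r/f_1\cdots f_r$ glue to a section of the local cohomology sheaf $\mathcal H^r_Z(\Omega^r_X)$. Contracting with this section and forgetting supports, one obtains Bloch's \emph{semiregularity map} $\pi$. We consider it together with the natural map $\tau$ to the cohomology of the truncated de Rham complex:
\[
H^1(Z,N)\xrightarrow{\ \pi\ }H^{r+1}(X,\Omega_X^{r-1})\xrightarrow{\ \tau\ }\HH^{2r}(X,\Omega_X^{<r}).
\]

In characteristic $0$ the relation between these maps and deformations is now understood. For projective $X$, Bloch \cite{Bl} showed that $\pi$ annihilates the curvilinear obstructions to embedded deformations of $Z$. Lower bounds for the dimension of the Hilbert scheme were obtained in this way by Ran \cite{Ran} and by Buchweitz and Flenner \cite{BF}. Manetti \cite{Ma} treated all obstructions for smooth $Z$. Iacono and Manetti \cite{IM} proved that $\tau\pi$ annihilates every obstruction when $Z$ is the zero locus of a section of a rank $r$ bundle on a neighbourhood of $Z$, and Pridham \cite{Pr} removed this hypothesis. See \cite{BLM} for another proof and \cite{Pe} for a noncommutative version.

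All these arguments need characteristic $0$, and their conclusion is false in characteristic $p$. On a surface with nonreduced Picard scheme, a sufficiently ample curve has injective semiregularity map and is nevertheless obstructed \cite[Lecture 27]{Mu}. The $p$-adic deformation theorems of \cite{BEK,Mo,AMMN} concern classes in rational $K$-theory, and do not decide whether a given subscheme deforms.

The classical example comes from torsion in crystalline cohomology. In this paper we show that torsion is the only source of failure unless the deformation problem is large compared with $p$, and that for large problems there is a second source.

\medskip
\textbf{Set-up:} \emph{$k$ has characteristic $p>0$ and $W=W(k)$. Let $\Theta\subset H^{2r}_{\dR}(X)$ be the common kernel of the reductions modulo $p$ of all morphisms $R\Gamma_{\crys}(X/W)\to W[-2r]$ in the derived category of $W$. Let
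\[
\bar\pi\colon H^1(Z,N)\longrightarrow \HH^{2r}(X,\Omega_X^{<r})/(\text{image of }\Theta)
\]
be the map induced by $\tau\pi$. If $Z$ is proper, put $h=\dim H^0(Z,N)$ and $s=\dim\ker\bar\pi$.}
\medskip

If $X$ is proper, then $\Theta$ is the image of the torsion subgroup of $H^{2r}_{\crys}(X/W)$. Indeed $R\Gamma_{\crys}(X/W)$ is then a finite sum of shifts of $W$ and of modules $W/p^n$, and the assertion can be checked on each summand.

\begin{mainthm}
In the above set-up:
\begin{enumerate}
\item $\bar\pi$ annihilates the obstructions to embedded deformations of $Z$ along every small extension $A\to B$ of Artin $k$-algebras such that $A$ has embedding dimension at most $2p$.
\item If $Z$ is proper and $\min(h,s)\le 2p$, then $\bar\pi$ annihilates every obstruction.
\item If $Z$ is proper, then for every $p$ the completed local ring of the Hilbert scheme at $Z$ is $k[[x_1,\dots,x_h]]/J$, with $J$ integral over an ideal generated by $s$ elements. Hence every component through $Z$ has dimension at least $h-s$, and the Hilbert scheme is smooth at $Z$ if $s=0$.
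\end{enumerate}
\end{mainthm}

With $\Theta=0$ and the bound $2p$ deleted, assertion (1) is the theorem of Iacono--Manetti and Pridham in characteristic $0$.

\begin{maincor}
Assume that $X$ is proper, that $H^{2r}_{\crys}(X/W)$ is torsion-free and that the Hodge--de Rham spectral sequence of $X$ degenerates at $E_1$. Then the main theorem holds for $\pi$ itself. In particular, $\pi$ annihilates every obstruction if $\dim\ker\pi\le 2p$.
\end{maincor}

The corollary applies to all abelian varieties and all smooth complete intersections in projective space, whatever their dimension and Newton polygon. It is natural to ask whether the numerical hypothesis can be dropped. It cannot, and the bound in (1) has the correct order of growth.

\begin{thmA}
Let $p$ be odd and let $X$ be the product of one supersingular and three ordinary elliptic curves over $k$. There exist a smooth surface $Z\subset X$, a small extension $A\to B$ of Artin $k$-algebras with $A$ of embedding dimension at most $4p+6$, and an embedded deformation of $Z$ over $B$ whose obstruction is not annihilated by $\pi$.
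\end{thmA}

We do not know what happens in embedding dimensions strictly between $2p$ and $4p+6$.

Our last result allows $X$ to deform, in equal or mixed characteristic. The base may be singular and arbitrarily ramified. Syntomic classes take the place of Hodge classes.

\begin{thmB}
Let $\Lambda$ be the quotient of a complete regular local ring with residue field $k$ by an ideal with $b$ generators. Let $\sX$ be a smooth proper $\Lambda$-scheme whose special fibre $X$ is as in the corollary. Assume that the crystalline class of $Z\subset X$ is the specialization of a syntomic class in $H^{2r}(\sX,\Z_p(r))$. Then, for deformations of $Z$ in $\sX$:
\begin{enumerate}
\item $\pi$ annihilates the obstructions along every small extension $A\to B$ of Artin $\Lambda$-algebras such that $A$ has embedding dimension less than $p$.
\item If $b+s<p$, then $\pi$ annihilates every obstruction.
\item For every $p$, the completion at $Z$ of the relative Hilbert scheme is defined set-theoretically by $s$ equations in $\Spec\Lambda[[x_1,\dots,x_h]]$.
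\end{enumerate}
In particular, if $\Lambda$ is a discrete valuation ring and the Hilbert scheme of $X$ has dimension $h-s$ at $Z$, then $Z$ lifts to $\sX$ after a finite extension of $\Lambda$.
\end{thmB}

The hypothesis on the class of $Z$ holds, for instance, if this class is a $\Z_p$-linear combination of classes of local complete intersections that lift to $\sX$.

The positive results rest on two ideas:
\begin{enumerate}
\item as in Bloch's argument, $\tau\pi$ of an obstruction measures the failure of the cycle class to stay in the Hodge filtration;
\item the cycle class is not constant over $P/J$, with $P$ regular, but estimates along valuations of $P$ show that its variation is integral over a high power of $J$. The Brian\c con--Skoda theorem then shows that it is too small to affect a minimal equation.
\end{enumerate}
The strategy of mapping to an unobstructed theory is that of \cite{BF,IM,Pr}. A crystalline form of it was used for Calabi--Yau varieties by Brantner and Taelman \cite{BT}. The cycle classes we use are due to Tang \cite{Ta}.

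\subsection*{Content of the paper}
Section 1 lists the results that we quote. In Sections 2 and 3 we evaluate the cycle class of a deformation on a thickening and relate it to the semiregularity map. Section 4 contains the valuative estimates. The main theorem and Theorem B are proved in Section 5, and Theorem A in Section 6.

\subsection*{Notation}
Rings are $p$-adically complete with bounded $p$-torsion, unless they are auxiliary polynomial rings or fields. Schemes are quasi-compact and separated, and are completed $p$-adically when we take de Rham, prismatic or syntomic cohomology. Tensor products and exterior powers of complexes are derived. We write $L$ for the cotangent complex, $\dR(Y/T)$ for $p$-completed derived de Rham cohomology \cite{Bh}, and $F^\bullet$ for the Hodge filtration.

A \emph{small extension} is a surjection $A\to B$ of complete Noetherian local rings with residue field $k$, not necessarily Artinian, whose kernel $I$ is killed by $\fm_A$. We put $\edim A=\dim_k\fm_A/\fm_A^2$. For an embedded deformation $Z_B$ of $Z$, the \emph{obstruction} $\ob(Z_B)\in H^1(Z,N)\otimes_kI$ is the class of the torsor of local liftings to $A$.

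A perfect complex over a local ring is represented by a \emph{minimal} complex: a bounded complex of finite free modules whose differentials vanish modulo the maximal ideal. This complex is unique up to isomorphism, and stays minimal under local base change.

\section{Review of prismatic cohomology and integral closure}

Let $\Pri(Y)\{i\}$ be the twisted derived absolute prismatic cohomology of $Y$, with its Nygaard filtration $\Ny^\bullet$. We use the following facts.

\smallskip
\noindent\textbf{(P1)} \cite[\S\S5.4, 5.5, 7.4]{BL}. There are natural multiplicative maps $\gamma\colon\Pri(Y)\{i\}\to\dR(Y/\Z_p)$. They carry $\Ny^j$ to $F^j$ and identify $\Ny^0/\Ny^1$ with $R\Gamma(Y,\Oh_Y)$. The syntomic complex $\Z_p(i)(Y)$ is the fibre of $\can-\varphi_i\colon\Ny^i\Pri(Y)\{i\}\to\Pri(Y)\{i\}$. Over a perfectoid ring the twists are trivial. We then omit them, which changes $\gamma$ by a unit.

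\smallskip
\noindent\textbf{(P2)} \cite[Theorem 4.6.1]{BL}, \cite[\S8]{BMS}. On $\F_p$-schemes, $\Pri$ is derived crystalline cohomology. It satisfies the K\"unneth formula, and $\gamma$ identifies $\Pri(Y)/p$ with $\dR(Y/\F_p)$. The latter has an exhaustive conjugate filtration with quotients $R\Gamma(Y,\bigwedge^mL_{Y/\F_p})[-m]$, $m\ge0$. The complex $\Ny^j/\Ny^{j+1}$ has a finite filtration with the same quotients, for $m\le j$.

For a perfect ring $S$ we identify $\Pri(S)$ with $W(S)$ so that $\gamma$ induces the usual projection to $S$. For a regular sequence $f_1,\dots,f_m$ in $S$, the ring $\Pri(S/(f_1,\dots,f_m))$ is the $p$-completion of $W(S)[\,[f_i]^n/n!\,]$, and $[f_i]^n/n!\in\Ny^n$.

\smallskip
\noindent\textbf{(P3)} \cite[Proposition 4.4.12]{BL}, \cite[Theorem 1.8, \S7, \S12]{BS}. Let $O=\Ainf/\xi$ be perfectoid, where $\Ainf=W(O^\flat)$ and $[u]\mapsto u^\sharp$. On $O$-schemes, $\Pri$ is prismatic cohomology relative to $(\Ainf,\xi)$. Thus $\Pri(O)=\Ainf$ and $\gamma([u])=(u^\sharp)^p$ in $O$. This identification differs from that of (P2) by Frobenius, and we use it only in \S\ref{ss.general}.

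Let $f=(f^\flat)^\sharp$ be a nonzerodivisor such that $O/f$ has bounded $p$-torsion. Then $D=\Pri(O/f)$ is a bounded prism, classically $(p,\xi)$-complete. It is the completion of the $\delta$-algebra over $\Ainf$ with one generator $y$ and the relation $\xi y=[f^\flat]$. Moreover $\varphi(\Ny^1D)\subset\xi D$.

If $Y$ is smooth and proper over $O/f$, then $\Pri(Y)$ is the prismatic cohomology of $Y\otimes D/\xi$ relative to $D$, as one sees by lifting affine open subsets to $O$. It is therefore a perfect complex over $D$, compatible with base change.

\smallskip
\noindent\textbf{(P4)} \cite{Ta}. Every regular closed immersion $Z\subset Y$ of codimension $r$ has a class $\cl(Z)\in H^{2r}(Y,\Z_p(r))$. These classes are compatible with Tor-independent pullback and with products, and $\cl(Z)=c_1(\Oh(Z))$ for a divisor. Up to sign, $\gamma$ carries $c_1$ to the usual de Rham Chern class \cite[\S7.6]{BL}.

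\smallskip
Next, let $(P,\fm)$ be a regular local ring with residue field $k$, and denote by $\overline J$ the integral closure of an ideal $J\subset\fm$. A \emph{reduction} of $J$ is an ideal $J'\subset J$ with $\overline{J'}=\overline J$.

\smallskip
\noindent\textbf{(I1)} \cite[\S6.8]{HS}. An element of $P$ belongs to $\overline J$ if and only if it belongs to $JV$ for every discrete valuation ring $V\supset P$ dominating $P$.

\smallskip
\noindent\textbf{(I2)} \cite[\S8.3]{HS}. The ideal $J$ has a reduction with $\dim P$ generators.

\smallskip
\noindent\textbf{(I3)} \cite{LS}. If $J$ has a reduction with $t\ge1$ generators, then $\overline{J^{t+1}}\subset J^2$.

\section{De Rham cohomology over a thickening}

By a \emph{thickening} we mean a ring $T$ with an ideal $I$ such that $I^p=0$. Put $B=T/I$. There is a natural morphism of filtered $T$-algebras
\begin{equation}\label{eq.aug}
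\dR(B/T)\longrightarrow T,
\end{equation}
where $T$ has the $I$-adic filtration. To construct it, consider first a polynomial ring $Q$ over $\Z_{(p)}$ and an ideal $K$ generated by some of the variables. The map $Q/K^p\to\dR((Q/K)/Q)/F^p$ is a filtered equivalence after $p$-completion, because divided and symmetric powers agree in degrees less than $p$. Now resolve $(T,I)$ by such pairs. Since the resolution maps $K^p$ to zero in $T$, left Kan extension gives \eqref{eq.aug}. On the first graded piece it is the canonical map $L_{B/T}[-1]\to I/I^2$.

For a smooth $B$-scheme $Y$ we define
\[
R\Gamma(Y/T)=\dR(Y/T)\,\widehat\otimes_{\dR(B/T)}\,T .
\]
This filtered complex is functorial in the triple $(T,I,Y)$.

\begin{lemma}\label{lem.thick}
\begin{enumerate}
\item If $Y$ lifts to a smooth $T$-scheme $Y_T$, then $R\Gamma(Y/T)=R\Gamma(Y_T,\Omega^\bullet_{Y_T/T})$, and the $r$-th step of the filtration is the cohomology of
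\[
I^r\Oh\to I^{r-1}\Omega^1\to\dots\to I\Omega^{r-1}\to\Omega^r\to\cdots .
\]
\item If $Y$ is proper, then $R\Gamma(Y/T)$ is a perfect complex, compatible with base change along morphisms of thickenings.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the filtered K\"unneth formula $\dR(Y/T)=\dR(Y_T/T)\,\widehat\otimes_T\,\dR(B/T)$. Affine open subsets of $Y$ lift, so base change follows from (1) by Mayer--Vietoris. The base change to $B$ is the perfect complex $R\Gamma(Y,\Omega^\bullet_{Y/B})$. As $I$ is nilpotent, $R\Gamma(Y/T)$ is perfect.
\end{proof}

From (P1) we obtain natural maps
\[
\gamma_T\colon\Pri(Y)\{i\}\to R\Gamma(Y/T),\qquad c_T\colon H^{2r}(Y,\Z_p(r))\to H^{2r}(Y/T).
\]
For $Y=\Spec B$ we get a ring homomorphism $\gamma_T\colon H^0\Pri(B)\to T$, which sends the image of $H^0\Ny^j$ into $I^j$. Naturality for the morphism $(T,0)\to(T,I)$ gives the following.

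\begin{lemma}\label{lem.lifts}
If $\alpha\in H^{2r}(Y,\Z_p(r))$ extends to a smooth lifting $Y_T$, then $c_T(\alpha)$ has zero image in $\HH^{2r}(Y_T,\Omega^{<r}_{Y_T/T})$. \qed
\end{lemma}

\section{The cycle class of a deformation}

Let $A$ be a ring in which $p$ is nilpotent. Let $Z\subset Y$ be a regular closed immersion of Noetherian $A$-schemes, of codimension $r$ and with normal bundle $N$. The transitivity triangle gives a morphism $N^\vee\to L_{Y/A}|_Z$. Its $r$-th exterior power is an element of
\[
H^0\bigl(Z,\det N\otimes\textstyle\bigwedge^rL_{Y/A}|_Z\bigr)=\operatorname{Ext}^r_Y\bigl(\Oh_Z,\bigwedge^rL_{Y/A}\bigr).
\]
We denote by $\{Z\}$ the image of this element in $H^r_Z(Y,\bigwedge^rL_{Y/A})$ or in $H^r(Y,\bigwedge^rL_{Y/A})$. The \emph{Hodge class} of $Z$ is the image of $\cl(Z)$ in the latter group, which is the cohomology of $F^r/F^{r+1}$ in degree $2r$. The weight argument in the next proof is modelled on Tang's construction of $\cl(Z)$.

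\begin{lemma}\label{lem.hodge}
The Hodge class of $Z$ is $\pm\{Z\}$, with a sign depending only on $r$.
\end{lemma}

\begin{proof}
Let $\sY$ be the blow-up of $Y\times\Spec A[t]$ along $Z\times\{0\}$, and let $\sZ\cong Z\times\Spec A[t]$ be the strict transform. The group $\mathbb G_m$ acts on the pair, with $t$ of weight $-1$. The conormal bundle $\mathcal C$ of $\sZ$ is the pullback of $N^\vee$, with generators $f_i/t$ of weight $1$. Put $G=\bigwedge^rL_{\sY/A[t]}$.

The complex $R\Gamma_{\sZ}(\sY,G)$ has an exhaustive filtration with quotients
\[
R\Gamma\bigl(\sZ,(\operatorname{Sym}^n\mathcal C\otimes\det\mathcal C)^\vee\otimes G|_{\sZ}\bigr)[-r],\qquad n\ge0 .
\]
Moreover $G|_{\sZ}$ has a finite filtration with quotients $\bigwedge^j\mathcal C\otimes\bigwedge^{r-j}L_{Z/A}$, $0\le j\le r$. The term indexed by $(n,j)$ has weights at most $j-r-n$. Hence the weight $0$ part of $H^r_{\sZ}(\sY,G)$ is a copy of $H^0(Z,\Oh_Z)$, in which $1$ corresponds to $\{\sZ\}$.

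The Hodge class of $\sZ$ has weight $0$, since its two pullbacks to $\mathbb G_m\times\sY$ agree by (P4). It vanishes on $\sY\setminus\sZ$, since the empty subscheme is a pullback of the origin of $\mathbb A^r$, whose class is zero. So it is the image of a function $\phi\in H^0(Z,\Oh_Z)$.

Let $U\subset Z$ be an affine open subset trivializing $N$, and pull back to the part $\mathbb P^r_U$ of the exceptional divisor. There $\sZ$ becomes an intersection of $r$ coordinate hyperplanes. Both the Hodge class and the class $\{\sZ\}$ become, up to universal signs, the standard generator of $H^r(\mathbb P^r_U,\Omega^r_{\mathbb P^r_U/U})$. Thus $\phi=\pm1$. Restricting to $t=1$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop.formula}
Let $A\to B$ be a small extension with kernel $I$, let $\sX$ be a smooth $A$-scheme with special fibre $X$, and let $Z_B\subset\sX_B$ be a flat regularly immersed deformation of $Z\subset X$. The image of $c_A(\cl(Z_B))$ in $\HH^{2r}(\sX,\Omega^{<r}_{\sX/A})$ is, up to sign, the image of
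\[
\tau\pi(\ob(Z_B))\in\HH^{2r}(X,\Omega^{<r}_X)\otimes_kI .
\]
\end{proposition}

\begin{proof}
By (P1) and Lemma \ref{lem.thick}, the class $c_A(\cl(Z_B))$ comes naturally from the cohomology of $I\Omega^{r-1}\to\Omega^r\to\cdots$. It suffices to prove that its projection $\beta\in H^{r+1}(X,\Omega_X^{r-1})\otimes I$ is $\pm\pi(\ob(Z_B))$. Dividing $A$ by a high power of $\fm_A$ does not change $I$, by the Artin--Rees lemma. So we may assume that $A$ is Artinian.

The projection factors through the $r$-th graded piece. Hence $\beta$ is the image of the Hodge class under the morphism $\bigwedge^rL_{\sX_B/A}\to\Omega_X^{r-1}\otimes I[1]$ induced by the decomposition
\[
L_{\sX_B/A}=\Omega^1_{\sX_B/B}\oplus(L_{B/A}\otimes_B\Oh_{\sX_B})
\]
and by $L_{B/A}\to I[1]$. By Lemma \ref{lem.hodge} we may replace the Hodge class with $\{Z_B\}$.

The first component of $N^\vee_{Z_B}\to L_{\sX_B/A}|_{Z_B}$ is $f\mapsto df$. The second is the connecting morphism of the transitivity triangle for $Z_B\to\sX_B\to\sX$. Its composite with the map to $\Oh_Z\otimes I[1]$ is, up to sign, the obstruction $o=\ob(Z_B)$ \cite[III.2.1]{Il}. The component of the $r$-th exterior power that is linear in the second summand is therefore
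\[
f_1\wedge\dots\wedge f_r\longmapsto\sum_i(-1)^{i-1}o(f_i)\,df_1\wedge\dots\wedge\widehat{df_i}\wedge\dots\wedge df_r .
\]
In other words, it is the product of $o$ with the contraction map $N\to\det N\otimes\Omega_X^{r-1}|_Z$. Passing to local cohomology and forgetting supports gives $\pi(o)$.
\end{proof}

\section{Rigidity up to integral closure}

Let $(P,\fm)$ be a complete regular local ring with residue field $k$, and let $0\ne J\subset\fm$ be an ideal. For a discrete valuation ring $V\supset P$ dominating $P$, let $O$ be the ring of integers in a completed algebraic closure of the completed fraction field of $V$. We call these rings $O$ the \emph{test rings}, and we write
\[
\fm O=\varpi O,\qquad JO=fO .
\]
By (I1), test rings detect integral closure. The map $P/J\to O/\varpi$ factors through $k$.

For $0<\rho<1$, the \emph{Gauss norm}
\[
\Bigl|\sum_{i\ge0}[a_i]p^i\Bigr|_\rho=\sup_i|a_i|\rho^i
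\]
is a multiplicative norm on $W(O^\flat)$ \cite[\S1.4]{FF}. Let $O_\rho$ be the ring of integers of the completion of the fraction field of $W(O^\flat)$ for this norm.

\subsection{Constant families}

\begin{proposition}\label{prop.const}
Let $P=k[[x_1,\dots,x_n]]$, and let $z\in H^0\Pri(P/J)$ have zero image in $\Pri(k)=W$. Let $\tilde z\in P$ represent $\gamma_{P/J^2}(z)$. Then $\tilde z\in\overline{J^2}$. If $J$ has a reduction with at most $2p$ generators, then $\tilde z\in\fm J$.
\end{proposition}

\begin{proof}
Let $S=\bigcup_qP^{1/q}$ be the perfection of $P$, and let $f_1,\dots,f_m$ generate $J$. For $e\in\mathbb N^m$, let $[f]^{[e]}\in H^0\Pri(S/JS)$ be the image of $\prod_i[t_i]^{e_i}/e_i!$ under the map induced by $k[t_1^{1/p^\infty},\dots,t_m^{1/p^\infty}]/(t_1,\dots,t_m)\to S/JS$, $t_i\mapsto f_i$.

The complex $L_{(S/JS)/\F_p}[-1]$ lies in degrees $\le0$, and its $H^0$ is $JS/J^2S$. The conjugate filtration therefore shows that the $[f]^{[e]}$ generate $H^0\Pri(S/JS)$ modulo $p$. By the derived Nakayama lemma, the image of $z$ can be written as
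\[
\sum_eb_e[f]^{[e]},\qquad b_e\in W(S),\quad b_e\to0\ \ p\text{-adically}.
\]
If $|e|<2p$, then $e!=\prod e_i!$ is not divisible by $p^2$, and it is divisible by $p$ only if some $e_i\ge p$. So we have an element
\[
w=p\sum_{|e|<2p}b_e\frac{[f]^e}{e!}=pa+\sum_ic_i[f_i]^p\ \in W(S),
\]
where $c_i\in W(S)$ and $a$ is the sum of the terms $b_e[f]^e/e!$ with $|e|<2p$ and all $e_i<p$. Write $w=[w_0]+p[w_1]+\cdots$, and let $a_0\in S$ be the reduction of $a$.

\emph{Step 1: $\tilde z\equiv w_1\pmod{J^2S}$.} For $|e|\ge2$ the element $[f]^{[e]}$ comes from $\Ny^2$, so $\gamma_{S/J^2S}$ kills it. Hence $\tilde z\equiv a_0$. On the other hand, $w_1$ is the second Witt component of
\[
\varphi^{-1}(w)=(0,a_0,\dots)+\sum_i\varphi^{-1}(c_i)[f_i].
\]
Each term of the last sum has first component in $JS$ and second component in $J^pS$. Witt addition preserves this property. Thus $w_1\equiv a_0\pmod{J^pS}$.

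\emph{Step 2: $w_1$ is integral over $J^{2p}$.} Let $O$ be a test ring, so that $S\subset O=O^\flat$. If $|\varpi|<\rho<1$, the elements $[\varpi]^j/j!$ have norm at most $1$. Hence $W(O)\to O_\rho$ extends to $\Pri(O/\varpi)$. The image of $z$ in $\Pri(O/\varpi)$ is zero, because $P/J\to O/\varpi$ factors through $k$. Thus
\[
w=-p\sum_{|e|\ge2p}b_e\frac{[f]^e}{e!}\quad\text{in }O_\rho .
\]
Since $|e!|_\rho\ge\rho^{|e|}$, we get $|w_1|\rho\le|w|_\rho\le\rho\,(|f|/\rho)^{2p}$. Letting $\rho\to1$ gives $w_1\in J^{2p}O$. Applying (I1) to a power $w_1^q\in P$ proves the claim. Steps 1 and 2 show that $\tilde z\in J^2O$ for every $O$, that is, $\tilde z\in\overline{J^2}$.

\emph{Step 3.} Suppose that $J$ has a reduction $J'$ with $2p$ generators. We follow the tight closure proof of the Brian\c con--Skoda theorem \cite{HH}. Choose $q\ge n$ with $w_1\in P'=P^{1/q}$, and let $\fm'$ be the maximal ideal of $P'$. By Step 2 there is $0\ne c\in P'$ with $cw_1^Q\in J'^{\,2pQ}P'$ for all powers $Q$ of $p$. A monomial of degree $2pQ$ in $2p$ letters has an exponent at least $Q$. Also $\fm^QP'\subset\fm'^{[Q]}$, since $q\ge n$. Therefore
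\[
cw_1^Q\in J'^{[Q]}\fm^QP'\subset(J'\fm')^{[Q]} .
\]
Ideals of the regular ring $P'$ are tightly closed, so $w_1\in J'\fm'$.

By Step 1, $\tilde z\in J\fm_S$, where $\fm_S$ is the maximal ideal of $S$. As $S$ is faithfully flat over $P$, we have $JS\cap P=J$ and $JS/J\fm_S=J\otimes_Pk=J/\fm J$. Hence $\tilde z\in\fm J$.
\end{proof}

\subsection{Arbitrary families}\label{ss.general}

Now $P$ may have mixed characteristic. We use the notation of (P3).

\begin{lemma}\label{lem.kernel}
For every test ring $O$, the homomorphism $\gamma_{O/f^p}\colon\Pri(O/f)\to O/f^p$ vanishes on the kernel of $\Pri(O/f)\to\Pri(O/\varpi)$.
\end{lemma}

\begin{proof}
Put $D=\Pri(O/f)$ and $y_j=\delta^j([f^\flat]/\xi)\in D$ for $j\ge0$. We abbreviate $\gamma_{O/f^p}$ to $\gamma$.

We first show that $\gamma(y_j)=0$. By naturality we may replace $(O,f)$ with $(\widetilde O,t)$, where $\widetilde O$ is the $p$-completion of $O[t^{1/p^\infty}]$. Write
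\[
\gamma(y_j)=\sum_{0\le e<p}g_et^e\in\widetilde O/t^p,\qquad e\in\Z[1/p],\ g_e\in O.
\]
A unit $u\in O^\flat$ defines an $O$-automorphism $t^e\mapsto(u^e)^\sharp t^e$. It multiplies $y_j$ by $[u]^{p^j}$, and hence multiplies $\gamma(y_j)$ by $(u^\sharp)^{p^{j+1}}$. So $g_e$ is killed by $(u^e)^\sharp-(u^{p^{j+1}})^\sharp$. Since $e\ne p^{j+1}$ and the residue field is infinite, this element is a unit for a suitable $u$. Thus all $g_e$ vanish.

Now fix $\rho$ with $|\varpi^\flat|\le\rho^2<1$. For $x$ in the fraction field of $\Ainf$, put $\|x\|=\sup_{\rho\le\sigma<1}|x|_\sigma$. From $|\varphi(x)|_\sigma=|x|^p_{\sigma^{1/p}}$ we get $\|\delta(x)\|\le\|x\|^p/\rho$. Consequently $\|\delta(x)\|\le\|x\|$ whenever $\|x\|\le\rho$. As $\xi$ is distinguished, $\sigma\le|\xi|_\sigma<1$. It follows that for all $j$
\[
\|\delta^j([\varpi^\flat]/\xi)\|\le\rho,\qquad\|\delta^j([f^\flat]/\xi)\|\le|f^\flat|/\rho .
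\]
By the first inequality and the presentation in (P3), the map $\Ainf\to O_\rho$ extends continuously to $\Pri(O/\varpi)$. By the second, the image of each $y_j$ has norm at most $|f^\flat|/\rho$.

Every $x\in D$ is a convergent sum $a+\sum_{n\ge0}x_n$. Here $a\in\Ainf$, and $x_n$ is a polynomial in the $y_j$ without constant term and with coefficients in $(p,\xi)^n$. The map $\gamma$ kills the $y_j$ and a power of $(p,\xi)$, so $\gamma(x)=\gamma(a)$. If $x$ vanishes in $\Pri(O/\varpi)$, then $|a|_\rho\le|f^\flat|/\rho$ for all $\rho$ close to $1$. Hence all Teichm\"uller coefficients of $a$ are divisible by $f^\flat$. Thus $a\in[f^\flat]\Ainf$, and $\gamma(a)=0$ because $\gamma([f^\flat])=f^p$.
\end{proof}

\begin{proposition}\label{prop.general}
Let $Y$ be smooth and proper over $P/J$, with special fibre $X$, and assume that $H^{2r}_{\crys}(X/W)$ is torsion-free. Let $\alpha\in H^{2r}(Y,\Z_p(r))$ have zero image in $H^{2r}_{\crys}(X/W)$. Let $A\neq0$ be a quotient of $P/\overline{J^p}$, regarded as a thickening of $B=A/JA$. Then $c_A(\alpha|_{Y_B})=0$, and the map $H^{2r-1}(Y_B/A)\to H^{2r-1}_{\dR}(X)$ is surjective.
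\end{proposition}

\begin{proof}
Consider a perfect complex over a local ring, together with a cohomology class of degree $2r$. We call this pair \emph{trivial} if the class is zero and the differential $d^{2r-1}$ of the minimal complex is zero. Equivalently, the entries of $d^{2r-1}$ and the coordinates of a cocycle representing the class all vanish.

Put $T=P/J^p$. By Lemma \ref{lem.thick}, it suffices to show that the pair $(R\Gamma(Y/T),c_T(\alpha))$ becomes trivial over $P/\overline{J^p}$. By (I1) it is enough to check this over $O/f^p$, for every test ring $O$.

Put $D=\Pri(O/f)$ and $D'=\Pri(O/\varpi)$. The ring $D$ is local: $D/\Ny^1=O/f$ is local, and $x^p\equiv\varphi(x)\equiv0$ modulo $(p,\xi)$ for $x\in\Ny^1$. The same holds for $D'$, and the homomorphisms $D\to D'$, $W\to D'$ and $D\to O/f^p$ are local.

Let $M=\Pri(Y_{O/f})$, a perfect complex over $D$. Then
\[
M\otimes_DD'=\Pri(X\otimes_kO/\varpi)=\Pri(X)\otimes_WD' .
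\]
The pair $(\Pri(X),\alpha|_X)$ is trivial. Indeed, since $H^{2r}$ is torsion-free, the image of $d^{2r-1}$ in the minimal complex is saturated; as it is divisible by $p$, it is zero. Hence $(M,\alpha)$ becomes trivial over $D'$. By Lemma \ref{lem.kernel} it also becomes trivial over $O/f^p$.

Finally, $\gamma$ induces a morphism of perfect complexes
\[
M\otimes_DO/f^p\longrightarrow R\Gamma\bigl(Y_{O/f}/(O/f^p)\bigr)=R\Gamma(Y/T)\otimes_TO/f^p
\]
which matches the two classes up to a unit. It is an equivalence over the residue field by (P2), and hence an equivalence.
\end{proof}

\section{Proof of the main theorem}

We fix notation common to the main theorem and Theorem B. Write $\Lambda=P_0/\fb$ with $P_0$ complete and regular; for the main theorem take $\Lambda=P_0=k$. If $Z$ is proper, its embedded deformations are prorepresented by a ring
\[
R=P/J,\qquad P=P_0[[x_1,\dots,x_h]],\qquad\fb P\subset J\subset\fm^2+\fm_{P_0}P .
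\]
By Grothendieck's existence theorem there is a universal deformation $Z_R$ over $\Spec R$. It is proper, flat and regularly immersed. If $J=0$ there are no obstructions and nothing to prove, so we assume $J\ne0$.

For an ideal $\fc\subset\fm$ consider the small extension
\[
A_\fc=P/(\fm J+\fb P+\fc)\longrightarrow B_\fc=P/(J+\fc),
\]
whose kernel is $I_\fc=J/(\fm J+\fb P+J\cap\fc)$. The obstruction of the restriction of $Z_R$ to $B_\fc$ is a linear map $o_\fc\colon I_\fc^\vee\to H^1(Z,N)$. It is the restriction of $o_0$ to the subspace $I_\fc^\vee\subset I_0^\vee$. It is a standard fact that $o_0$ is injective and that its image contains every obstruction: $I_0^\vee$ is the universal obstruction space of $R$ \cite{FM}.

\begin{lemma}\label{lem.reduction}
If $\fc\subset\overline{J^2}$ and the image of $o_\fc$ has dimension at most $s$, then $J$ has a reduction of the form $\fb P+(f_1,\dots,f_s)$.
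\end{lemma}

\begin{proof}
We have $\dim I_\fc\le s$. By Nakayama's lemma, $J=J'+J\cap\fc$ for an ideal $J'$ of the stated form. For $V$ as in (I1) this gives $JV\subset J'V+J^2V$, so $JV=J'V$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Call a small extension $A\to B$ of $k$-algebras \emph{good} if $\gamma_A$ vanishes on the kernel of $H^0\Pri(B)\to W$. We claim that $\bar\pi$ annihilates the obstructions along good extensions.

Let $Z_B$ be a deformation, and put $\alpha=\cl(Z_B)-\cl(Z\times\Spec B)$. This class has an image in degree $2r$ in the cohomology of
\[
\Pri(X_B)=\Pri(X)\,\widehat\otimes_W\,\Pri(B).
\]
For every morphism $\lambda\colon\Pri(X)\to W[-2r]$, the element $z=(\lambda\otimes1)(\alpha)\in H^0\Pri(B)$ restricts to zero in $W$. Let $\bar\lambda$ be the reduction of $\lambda$. Since $\gamma$ is multiplicative,
\[
(\bar\lambda\otimes1)(\gamma_A(\alpha))=\gamma_A(z)=0 .
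\]
Thus $c_A(\alpha)\in H^{2r}_{\dR}(X)\otimes_kA$ belongs to $\Theta\otimes A$. By Lemma \ref{lem.lifts} and Proposition \ref{prop.formula}, its image in $\HH^{2r}(X,\Omega^{<r}_X)\otimes A$ is $\pm\tau\pi(\ob(Z_B))$. This proves the claim.

(1) Write $A=P/\fa$ and $B=P/J$, where for the moment $P$ is a power series ring in at most $2p$ variables. Then $\fm J\subset\fa$. By (I2) and Proposition \ref{prop.const}, the extension is good.

(3) Return to $R=P/J$ and take $\fc=\overline{J^2}$. The elements $z$ attached to the restriction of $Z_R$ to $B_\fc$ come from $H^0\Pri(R)$. By Proposition \ref{prop.const} they are killed by $\gamma_{A_\fc}$. The proof of the claim then gives $\bar\pi\circ o_\fc=0$. By Lemma \ref{lem.reduction}, $J$ has a reduction with $s$ generators. The dimension estimate follows from Krull's theorem, and $s=0$ forces $J=0$.

(2) By (3) and (I2), $J$ has a reduction with $\min(h,s)\le2p$ generators. By Proposition \ref{prop.const} the extension $P/\fm J\to R$ is good. Hence $\bar\pi\circ o_0=0$.
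\end{proof}

Under the hypotheses of the corollary, $\Theta=0$ and $\tau$ is injective. So $\ker\bar\pi=\ker\pi$, and the corollary follows.

\begin{proof}[Proof of Theorem B]
Let $\alpha_0\in H^{2r}(\sX,\Z_p(r))$ specialize to the crystalline class of $Z$. Consider any deformation $Z'$ of $Z$ over a $\Lambda$-algebra of the form $P/J$, with $P$ complete and regular. Let $A$ be a quotient of $P/\overline{J^p}$ such that $A\to B=A/JA$ is a small extension of $\Lambda$-algebras, with kernel $I$. We claim that $\pi(\ob(Z'_B))=0$.

Apply Proposition \ref{prop.general} to $\cl(Z')-\alpha_0$. It gives $c_A(\cl(Z'_B))=c_A(\alpha_0)$. By Lemma \ref{lem.lifts} and Proposition \ref{prop.formula}, the element $\tau\pi(\ob(Z'_B))$ lies in the kernel of
\begin{equation}\label{eq.inj}
\HH^{2r}(X,\Omega_X^{<r})\otimes I\longrightarrow\HH^{2r}(\sX_A,\Omega^{<r}_{\sX_A/A}).
\end{equation}
Let $K$ be the minimal complex of $R\Gamma(\sX_A,\Omega^{<r}_{\sX_A/A})$. The composite
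\[
H^{2r-1}_{\dR}(\sX_A/A)\to H^{2r-1}_{\dR}(X)\to\HH^{2r-1}(X,\Omega_X^{<r})=K^{2r-1}\otimes_Ak
\]
is surjective, by Proposition \ref{prop.general} and Hodge--de Rham degeneration. It factors through $H^{2r-1}(K)$. So cocycles generate $K^{2r-1}$, and $d^{2r-1}=0$. Therefore \eqref{eq.inj}, which is induced by the inclusion $IK\subset K$, is injective. The map $\tau$ is injective too, and the claim follows.

(1) By Cohen's theorem we can write $A=P/\fa$ and $B=P/J$ with $P$ regular of dimension $\edim A<p$. By (I2) and (I3), $\overline{J^p}\subset J^2\subset\fa$. So the claim applies.

(3) Take $R=P/J$ and $\fc=\overline{J^p}$. The claim gives $\pi\circ o_\fc=0$. By Lemma \ref{lem.reduction}, $J$ has a reduction $\fb P+(f_1,\dots,f_s)$, and this ideal has the same radical as $J$.

(2) If $b+s<p$, then (3) and (I3) give $\overline{J^p}\subset J^2\subset\fm J$. So $o_\fc=o_0$, and $\pi\circ o_0=0$.

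Finally, let $\Lambda$ be a discrete valuation ring. By (3), every component of $\Spec R$ has dimension at least $h+1-s$. If the special fibre has dimension $h-s$, it contains no component. Then $R$ has a one-dimensional quotient domain flat over $\Lambda$. This quotient is finite over $\Lambda$, and its normalization is the required extension.
\end{proof}

\section{An obstructed surface in an abelian fourfold}

In this section we prove Theorem A. Thus $p$ is odd and $X=E_1\times\dots\times E_4$, with $E_1$ supersingular and the other curves ordinary. We first construct a syntomic class on $X_B$ that leaves the Hodge filtration over $A$. We then pass from this class to a vector bundle, and from the bundle to a surface. That quadratic relations produce torsion in divided power envelopes is classical; compare \cite[Appendix A]{BO}. What we need is a torsion element that survives in the ring itself.

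\subsection{The Artin ring}

Let $n=2p+3$ and $Q=k[a_1,b_1,\dots,a_n,b_n]$, with all variables of weight $1$. Define $s_j\in Q$, homogeneous of weight $2p^j$, by
\[
\sum_{i=1}^n[a_ib_i]=(s_0,s_1,s_2,\dots)\in W(Q).
\]
Let $S$ be the perfection of $Q/(s_0,s_1)$, and put $\theta=s_2^{1/p}\in S$. This element has weight $2p$.

\begin{lemma}\label{lem.theta}
The element $\theta$ does not belong to $(a_1,b_1,\dots,a_n,b_n)S$.
\end{lemma}

\begin{proof}
Let $\fn\subset Q$ be generated by the $p$-th powers of the variables, and put $g=(s_0s_1)^{p-1}$. We first show that $gs_2\notin\fn$. Put $u_i=a_ib_i$ and $\sigma=\sum u_i$. We compute in the torsion-free ring $\Z_{(p)}[u_1,\dots,u_n]/(u_1^p,\dots,u_n^p)$, whose reduction modulo $p$ embeds in $Q/\fn$. There $\sum[u_i]$ has ghost components $\sigma,0,0,\dots$, so
\[
s_0=\sigma,\qquad s_1=-\frac{\sigma^p}{p},\qquad s_2=(1-p^{p-1})\frac{\sigma^{p^2}}{p^{p+1}} .
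\]
Hence $gs_2$ is a unit times $\sigma^{2p^2-1}/p^{2p}$. The $p$-adic valuation of $(2p^2-1)!$ is $2p$. So $gs_2$ is a unit times
\[
\frac{\sigma^{2p^2-1}}{(2p^2-1)!}=\sum_{|e|=2p^2-1,\ e_i<p}\frac{u^e}{e!}.
\]
This is nonzero modulo $p$, since $n(p-1)\ge2p^2-1$.

We now argue as in Fedder's criterion \cite{Fe}. The element $g$ is homogeneous and not in $\fn$, so it is part of a basis of $Q$ over $Q^p$. Choose a $p^{-1}$-linear map $\psi\colon Q\to Q$ with $\psi(g)=1$. The map $\Phi(x)=\psi(gx)$ splits Frobenius and preserves the ideal $(s_0,s_1)$.

If the lemma were false, then $s_2^q\in\fn^{[q]}+(s_0,s_1)$ for some power $q$ of $p$. Applying $\Phi$ repeatedly would give $s_2\in\fn+(s_0,s_1)$. Since $s_0^p,s_1^p\in\fn$, this implies $gs_2\in\fn$, a contradiction.
\end{proof}

For a power $q\ge p$ of $p$, let $A_q$ be the quotient of $Q^{1/q}/(s_0^{1/q},s_1^{1/q})$ by the $a_i$, the $b_i$ and all elements of weight greater than $2p$. Let $B_q$ be the quotient of $A_q$ by its part of weight $2p$. Then $A_q\to B_q$ is a small extension of graded Artin rings, and $\edim A_q\le4p+6$. Denote the direct limits over $q$ by $A_\infty$ and $B_\infty$; they are quotients of $S$. By Lemma \ref{lem.theta}, $\theta$ is nonzero in $A_\infty$, and hence in every $A_q$. It vanishes in $B_q$. We write $A=A_q$ and $B=B_q$, and enlarge $q$ when needed.

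\subsection{The syntomic class}

Write $\Ny^i(Y)$ for $\Ny^i\Pri(Y)$. For a graded $k$-algebra these complexes are completed direct sums of weight components. The maps $\can$ and $\gamma$ preserve weights, and $\varphi_i$ multiplies them by $p$. All this follows by left Kan extension from the de Rham complexes of graded polynomial rings over $W$.

\begin{lemma}\label{lem.y}
For large $q$ there is $y\in H^0\Ny^2(A)$ of weight $2$ such that $\can(y)=0$ and the image of $\varphi_2(y)$ in $A$ is $-\theta$.
\end{lemma}

\begin{proof}
In $W(S)$ we have $\sum[a_i][b_i]=p^2w$, where $\varphi(w)$ reduces to $\theta$. The elements $[a_i]$ and $[b_i]$ lift to $H^0\Ny^1(A_\infty)$, as images of $[t]\in\Ny^1(k[t^{1/p^\infty}]/t)$. Their images under $\varphi_1$ vanish in $A_\infty$, because $\varphi_1[t]=[t]^p/p$ lies in $\Ny^1$. Put
\[
y=\sum_i[a_i]\cdot[b_i]-p^2w\in H^0\Ny^2(A_\infty),
\]
where $p^2w$ is taken in $\Ny^2(S)=p^2W(S)$. Then $\can(y)=0$, and $\varphi_2(y)=\sum\varphi_1[a_i]\,\varphi_1[b_i]-\varphi(w)$ maps to $-\theta$.

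Since $\can(y)=0$, the element $y$ comes from $H^{-1}(\Ny^0/\Ny^2)$. By (P2) this functor commutes with filtered colimits. So $y$ is defined, with the same two properties, over $A_q$ for large $q$. It remains to take its component of weight $2$.
\end{proof}

\begin{lemma}\label{lem.alpha}
For large $q$ there is $\alpha\in H^4(X_B,\Z_p(2))$ such that $c_A(\alpha)=v\otimes\theta$, where $v\in\bigotimes_iH^1_{\dR}(E_i)$ does not belong to $F^2H^4_{\dR}(X)$.
\end{lemma}

\begin{proof}
Let $e_i\in H^1_{\crys}(E_i/W)$ lift a generator of $H^1(E_i,\Oh)$, and put $e=e_1e_2e_3e_4$. The reduction of $\varphi(e_i)$ spans the first step of the conjugate filtration. It lies in $F^1$ exactly when $E_i$ is supersingular. So the reduction of $\varphi(e)$ lies in $F^1$ and not in $F^2$. In particular $\varphi(e)=\can(e')$ for some $e'\in H^4\Ny^1(X)$. Put $e''=\varphi_1(e')$.

Restrict the element $y$ of Lemma \ref{lem.y} to $B$. As $\theta$ vanishes in $B$, we have $\varphi_2(y)=\can(y_1)$ with $y_1\in H^0\Ny^1(B)$ of weight $2p$.

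Write $B=Q^{1/q}/\fa$. By (P2), $H^0(\Ny^0/\Ny^2)(B)$ is built from subquotients of $B$ and of $\fa/\fa^2$. The ideal $\fa$ contains everything of weight at least $2p$, so this group vanishes in weights at least $4p$. Hence for $j\ge2$ we can choose $y_j\in H^0\Ny^2(B)$, of weight $2p^j$, with
\[
\can(y_2)=\varphi_1(y_1),\qquad\can(y_{j+1})=\varphi_2(y_j).
\]
The group $H^0(\Ny^0/\Ny^3)(B)$ has finite length, so it vanishes in large weights. On $\Ny^3$ we have $\varphi_2=p\varphi_3$. Thus, from some index $j_0$ on, we may inductively take $y_j=p^{j-j_0}y_j'$, where $y_j'$ comes from $\Ny^3$ and $\varphi_2(y_j')=p\can(y_{j+1}')$. By derived $p$-completeness we obtain an element
\[
x=e\,y+e'y_1+\sum_{j\ge2}\varphi^{j-2}(e'')\,y_j\in H^4\Ny^2(X_B).
\]
The first term is killed by $\can$, and $\varphi_2$ of each term equals $\can$ of the next. So $(\can-\varphi_2)(x)=0$, and $x$ lifts to a class $\alpha\in H^4(X_B,\Z_p(2))$.

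The map $\gamma_A$ kills $\Ny^2(B)$, so only the second term contributes to $c_A(\alpha)$. Its image under $\can$ is $\varphi(e)\varphi_2(y)$. Since $y$ is defined over $A$, Lemma \ref{lem.y} gives $\gamma_A(\varphi_2(y))=-\theta$. Thus $v$ is a unit multiple of the reduction of $\varphi(e)$.
\end{proof}

\subsection{The class in $K$-theory}

The $p$-adic topological cyclic homology of a ring has a natural multiplicative filtration $\Fil^\bullet\TC$ with quotients $\Z_p(i)[2i]$, and $\Fil^i$ is $(i-1)$-connective \cite{BMS}, \cite[\S5]{AMMN}. We extend it to schemes by Zariski descent.

Let $\iota_i$ be the involution $-1$ on the $i$-th factor of $X$, and let $\rho\colon X_B\to X_B$ be induced by $B\to k\to B$. We use the projector
\[
\Pi=(1-\rho^*)\prod_{i=1}^4\frac{1-\iota_i^*}{2}.
\]
Replacing $\alpha$ with $\Pi\alpha$ does not change $c_A(\alpha)$. So we assume $\alpha=\Pi\alpha$.

\begin{lemma}\label{lem.survive}
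For large $q$, the class $\alpha$ lifts to $\tilde\alpha\in\Pi\,\pi_0\Fil^2\TC(X_B)$. Moreover, the map $\Pi\,\pi_0\Fil^2\TC(X_B)\to\pi_0\TC(X_B)$ is injective.
\end{lemma}

\begin{proof}
The obstruction to lifting lies in $\Pi\,\pi_{-1}\Fil^3\TC(X_B)$. This group has a finite filtration by subquotients of $\Pi H^{2i+1}(X_B,\Z_p(i))$, $i\ge3$. Put $C(i)=\varinjlim_q\Pi\,\Z_p(i)(X_{B_q})$. It suffices to show that $H^jC(i)=0$ for $i\ge3$ and $j\ge7$.

Absolute Frobenius acts on $\Z_p(i)$ as multiplication by $p^i$. Indeed, on smooth algebras $\Z_p(i)$ is the cohomology of $W\Omega^i_{\log}[-i]$ \cite[\S8]{BMS}, and it is left Kan extended from them \cite[\S5]{AMMN}. A power of the Frobenius of $X_B$ factors through $X$. Hence the cohomology of $C(i)$ is $p$-power torsion.

Next, $C(i)/p=\Pi\,\Z_p(i)(X_{B_\infty})/p$. As $B_\infty$ is a quotient of a perfect ring, the complexes $\bigwedge^mL_{B_\infty/k}[-m]$ lie in degrees $\le0$. The part of $R\Gamma(X,\Omega_X^a)[-a]$ on which every $\iota_i$ acts by $-1$ lies in degree $4$. By (P2) and the K\"unneth formula, the complexes $\Pi\Ny^0/p$ and $\Pi(\Ny^0/\Ny^i)/p$ of $X_{B_\infty}$ lie in degrees $\le4$. Thus $\Pi\Ny^i/p$ and $C(i)/p$ lie in degrees $\le5$. So $H^jC(i)$ has no $p$-torsion for $j\ge7$, and therefore vanishes.

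The kernel in the second assertion is built from subquotients of $\Pi H^{-1}(X_B,\Z_p(0))=0$ and of $\Pi H^1(X_B,\Z_p(1))$. The complex $\Z_p(1)$ is the $p$-completed cohomology of $\mathbb G_m[-1]$ \cite[\S7.5]{BL}. Hence $(1-\rho^*)H^1(X_B,\Z_p(1))=1+\fm_B$. The $\iota_i$ act trivially on this group, so $\Pi$ kills it.
\end{proof}

The relative $K$-groups of $(X_B,X)$ are $p$-groups of bounded exponent \cite{GH}. The cyclotomic trace $\tr$ identifies them with the relative $\TC$-groups \cite{DGM}. So there is a class $\kappa=\Pi\kappa\in K_0(X_B)$ whose trace is the image of $\tilde\alpha$. Its determinant is trivial. Indeed, the relative Picard group is built from subquotients of $H^1(X,\Oh_X)$, and this space has no nonzero vector on which all the $\iota_i$ act by $-1$.

\subsection{The surface}

\begin{proof}[Proof of Theorem A]
Let $\Oh(1)$ be very ample on $X$. Every vector bundle $E$ on $X_B$ fits in an exact sequence of bundles $0\to E\to\Oh(d)^m\to E'\to0$ with $d\ge1$. Thus $-[E]\equiv[E']$ modulo classes pulled back from $X$. Using this repeatedly, we write
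\[
\kappa=[V]-\rho^*[V],
\]
where $V$ is a quotient bundle of some $\Oh(d)^m$ with $d\ge1$, and has rank $\nu\ge3$. We have $\det V\cong\rho^*\det V$.

The sections of $\Oh(d)^m$ generate the $1$-jets of $V|_X$. Choose $\nu-1$ general ones, and complete them to a generating set of at least $\nu+2$ sections of $V$. This defines a morphism $g\colon X_B\to G$ to a Grassmannian over $k$, with $V=g^*\mathcal Q$ for the universal quotient $\mathcal Q$.

Let $\Sigma\subset G$ be the Schubert variety on which the first $\nu-1$ sections are dependent. It has codimension $2$, and it is smooth away from the locus, of codimension $6$ in $G$, where their rank drops further. Let $G^\circ$ be the complement of this locus, and put $\Sigma^\circ=\Sigma\cap G^\circ$. At a point of $X$, the $1$-jets that meet $\Sigma^\circ$ nontransversally have codimension $2+3>\dim X$. So, for general sections, $g$ maps into $G^\circ$ and $g|_X$ is transversal to $\Sigma^\circ$. Then $Z_B=g^{-1}(\Sigma^\circ)$ is a flat deformation of a smooth subscheme $Z\subset X$ of codimension $2$, and $\cl(Z_B)=g^*\cl(\Sigma^\circ)$.

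Consider the element $t=\tr([\mathcal Q]-[\det\mathcal Q]-(\nu-1))\in\pi_0\TC(G)$. It has rank $0$, so it lifts uniquely to $\Fil^1$. On the flag bundle of $\mathcal Q$ it becomes a linear combination of products of at least two elements of rank $0$. Pullback to the flag bundle is injective on $H^2(\Z_p(1))$. Hence $t$ lifts to an element $\tilde t\in\pi_0\Fil^2\TC(G)$. Let $\mu\in H^4(G,\Z_p(2))$ be the image of $\tilde t$.

Since $\det V\cong\rho^*\det V$, we have $\Pi g^*t=\tr\kappa$. The injectivity in Lemma \ref{lem.survive} gives $\Pi g^*\tilde t=\tilde\alpha$, and so $\Pi g^*\mu=\alpha$. The projector $\Pi$ preserves $F^2H^4_{\dR}(X)\otimes A$. By Lemma \ref{lem.alpha},
\[
c_A(g^*\mu)\notin F^2H^4_{\dR}(X)\otimes A .
\]

By naturality, $c_A(g^*\mu)$ lies in the image of the $k$-linear map $g^*\colon H^4_{\dR}(G^\circ)\to H^4(X_B/A)$. Removing a subset of codimension $6$ does not change Hodge cohomology in total degree $4$. Therefore $H^4_{\dR}(G^\circ)$ is spanned by $c_1(\mathcal Q)^2$ and the class of $\Sigma^\circ$. The first of these maps into $F^2H^4_{\dR}(X)\otimes A$ by Lemma \ref{lem.lifts}, because $\det V$ extends to $X_A$. Hence the second does not:
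\[
c_A(\cl(Z_B))\notin F^2H^4_{\dR}(X)\otimes A .
\]
By Proposition \ref{prop.formula}, $\pi(\ob(Z_B))\ne0$. In particular $Z$ is not empty, and the same conclusion holds for one of its connected components.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem{BLM} R. Bandiera, E. Lepri and M. Manetti, \emph{$L_\infty$ liftings of semiregularity maps via Chern--Simons classes}, Adv. Math. 435 (2023).

\bibitem{BO} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{Bh} B. Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

\bibitem{BL} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

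\bibitem{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem{Bl} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. 17 (1972).

\bibitem{BEK} S. Bloch, H. Esnault and M. Kerz, \emph{$p$-adic deformation of algebraic cycle classes}, Invent. Math. 195 (2014).

\bibitem{BT} L. Brantner and L. Taelman, \emph{Deformations and lifts of Calabi--Yau varieties in characteristic $p$}, arXiv:2407.09256.

\bibitem{BF} R.-O. Buchweitz and H. Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003).

\bibitem{DGM} B. I. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem{FM} B. Fantechi and M. Manetti, \emph{Obstruction calculus for functors of Artin rings, I}, J. Algebra 202 (1998).

\bibitem{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

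\bibitem{Fe} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983).

\bibitem{GH} T. Geisser and L. Hesselholt, \emph{On the relative and birelative algebraic $K$-theory of rings of finite characteristic}, J. Amer. Math. Soc. 24 (2011).

\bibitem{HH} M. Hochster and C. Huneke, \emph{Tight closure, invariant theory, and the Brian\c con--Skoda theorem}, J. Amer. Math. Soc. 3 (1990).

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem{IM} D. Iacono and M. Manetti, \emph{Semiregularity and obstructions of complete intersections}, Adv. Math. 235 (2013).

\bibitem{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c con--Skoda}, Michigan Math. J. 28 (1981).

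\bibitem{Ma} M. Manetti, \emph{Lie description of higher obstructions to deforming submanifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 6 (2007).

\bibitem{Mo} M. Morrow, \emph{A variational Tate conjecture in crystalline cohomology}, J. Eur. Math. Soc. 21 (2019).

\bibitem{Mu} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Princeton University Press, 1966.

\bibitem{Pe} A. Perry, \emph{The semiregularity theorem for equivariant noncommutative varieties}, arXiv:2604.00511.

\bibitem{Pr} J. P. Pridham, \emph{Semiregularity as a consequence of Goodwillie's theorem}, Forum Math. Sigma 12 (2024).

\bibitem{Ran} Z. Ran, \emph{Hodge theory and the Hilbert scheme}, J. Differential Geom. 37 (1993).

\bibitem{Ta} L. Tang, \emph{Syntomic cycle classes and prismatic Poincar\'e duality}, arXiv:2210.14279.

\end{thebibliography}

\end{document}
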